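# Recurrent random walks killed on a finite set: the indices 1 and 2, and tunnelling beyond the integrable case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uchiyama found uniform asymptotics for the transition probability of a random walk on $\mathbb Z$, killed on a finite set and attracted to a stable law of index $1<\alpha<2$. We obtain such asymptotics for the two remaining recurrent indices: $\alpha=1$, and $\alpha=2$ with infinite variance. For $1<\alpha\le2$ we also treat the probability of crossing the killing set in a direction forbidden to the limit process, without Uchiyama's integrability condition on the light tail.

## 1. Introduction

### Setting

Let $S$ be a strongly aperiodic recurrent random walk on $\mathbb Z$ with steps $X_k$ distributed as $X$, where $EX^2=\infty$. Write $p^n(x)=P_0(S_n=x)$, $p=p^1$ and $\phi(\theta)=Ee^{i\theta X}$. We assume
$$1-\phi(\theta)\sim L(1/|\theta|)\,\psi(\theta)\quad(\theta\to0),\qquad \psi(\theta)=|\theta|^\alpha e^{i\pi\gamma\,\mathrm{sgn}(\theta)/2},\tag{1.1}$$
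where $L$ is slowly varying, $1\le\alpha\le2$, $|\gamma|\le2-\alpha$ and $|\gamma|<1$. Choose positive increasing $c_n$ with $c_n^\alpha\sim nL(c_n)$, and put $x_n=x/c_n$, $y_n=y/c_n$.

The process $S_{\lfloor nt\rfloor}/c_n$ converges to a strictly stable process $Y$ with densities $\mathfrak p_t$. For $\alpha>1$, let $\mathfrak q_t(\xi,\eta)$ be the transition density of $Y$ killed at $0$, and let $\mathfrak f^\xi(t)$ be the density of its hitting time of $0$ from $\xi$. Put $\mathfrak f^0=0$.

Let $A\subset\mathbb Z$ be finite with $\max A=0$, and set
$$\sigma=\min\{k\ge1:S_k\in A\},\qquad Q^n(x,y)=P_x(S_n=y,\ \sigma\ge n),\qquad g=\sum_{n\ge0}Q^n .$$
We assume that $A$ does not disconnect the walk, that is, $g>0$ everywhere (compare [U1, §2.4]). For $A=\{0\}$ this excludes only skip-free walks. Put
$$u(x)=\lim_{|y|\to\infty}g(x,y),\qquad \hat u(y)=\lim_{|x|\to\infty}g(x,y).$$
Section 2 expresses $g$ and $u$ through the potential kernel $a(x)=\sum_k[p^k(0)-p^k(-x)]$.

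We call the case $1<\alpha\le 2$, $\gamma=2-\alpha$ *one-sided*. In this case $Y$ has no negative jumps, and for $\xi,\eta>0$ (see [Be, Ch. VII])
$$\mathfrak f^\xi(t)=\xi\,\mathfrak p_t(-\xi)/t,\qquad \mathfrak f^\xi*\mathfrak f^\eta=\mathfrak f^{\xi+\eta},\qquad \mathfrak q_t(\xi,\eta)>0=\mathfrak q_t(\xi,-\eta).$$
So the scaling limit gives no asymptotic formula for $Q^n(x,y)$ in the *tunnelling quadrant* $x>0>y$. In the one-sided case, fix a positive nondecreasing function $h$ on $[0,\infty)$ with $h(t)\sim t^{\alpha-1}/L(t)$, and put
$$F(t)=P(X\le-t),\qquad M(t)=\sum_{1\le i\le t}F(i)h(i)^2,\qquad \kappa=\frac{\alpha-1}{\Gamma(1/\alpha)}.$$

### Previous results

* Kesten [K] proved ratio limit theorems for fixed $x,y$. He also found the asymptotics of the first return probability under normal attraction to a symmetric stable law, including $\alpha=1$. For general $L$ at $\alpha=1$, the renewal theorem of Alexander and Berger [AB] gives that probability averaged over short time intervals.
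* For $1<\alpha<2$ and $|x|,|y|=O(c_n)$, Uchiyama found the asymptotics of $Q^n(x,y)$, first for constant $L$ [U1] and then for general $L$ [U2]. The finite variance case is in [U4].
* In the tunnelling quadrant, his uniform formula ([U1, Theorem 6], extended in [U2]) requires $M(\infty)<\infty$. Otherwise those papers give upper and lower bounds.
* In [U3] he proved functional limit theorems for the tunnelling bridge with $x,|y|\asymp c_n$, assuming that $M(\infty)<\infty$ or that $F$ is regularly varying. That paper treats $\alpha<2$ and finite variance.

### New results

Fix $D>1$ and integers $R=R_n\sim2Dc_n$. All statements below are for $n\to\infty$, **uniformly in $|x|,|y|\le Dc_n$** subject to the stated conditions.

**Theorem 1.** Let $\alpha=1$ and $U_n=\sum_{k\le n}p^k(0)$. Then
$$Q^n(x,y)\sim\frac{u(x)\hat u(y)}{U_n^2}\,p^n(y-x).$$

**Theorem 2.** Let $\alpha=2$, and suppose that $x,y\ge-D$ or that $x,y\le D$. If $|x_n|\wedge|y_n|\to0$, then
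$$Q^n(x,y)\sim\frac{L(c_n)}{n}\,p^n(y-x)\,\big[g(x,R)g(R,y)+g(x,-R)g(-R,y)\big].$$
If $|x_n|\wedge|y_n|\ge1/D$, then $Q^n(x,y)\sim\mathfrak q_1(x_n,y_n)/c_n$.

For $\xi,\eta,v>0$ define
$$\Psi(\xi,\eta,v)=v^{1-2\alpha}\int_0^1\!\!\int_0^v\mathfrak q_t(\xi,\omega)\,\mathfrak q_{1-t}(\eta,v-\omega)\,d\omega\,dt,\qquad\Psi(\xi,\eta,0)=\frac{\mathfrak f^{\xi+\eta}(1)}{\Gamma(2\alpha)}.$$

**Theorem 3.** In the one-sided case, let $x_n\ge1/D$ and $y_n\le-1/D$.

(a) If $M(\infty)=\infty$, then with no further assumption on $F$,
$$nQ^n(x,y)=\sum_{j\ge1}p(-j)\,j\,h(j)^2\,\Psi(x_n,|y_n|,j/c_n)+o(M(c_n)).\tag{1.2}$$
If $\limsup_{t\to\infty} M(Kt)/M(t)<K^{2\alpha-1}$ for some $K>1$, then the sum is $\asymp M(c_n)$, so (1.2) is an asymptotic equivalence.

(b) If $M(\infty)<\infty$, then $nQ^n(x,y)\sim u(x)\,\mathfrak f^{x_n-y_n}(1)$.

**Theorem 4.** In the one-sided case, suppose that
$$\sup_{K\ge1}\ \limsup_{t\to\infty}\frac{M(Kt)}{K\,M(t)}<\infty.\tag{T}$$
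Put $b(x)=g(x,-R)$ and $\hat b(y)=g(R,y)$. If $x\ge1$, $y<\min A$ and $x_n\wedge|y_n|\to0$, then
$$Q^n(x,y)\sim\frac{\kappa c_n}{n^2}\,b(x)\hat b(y)+\frac{b(x)\,|y_n|\,\mathfrak p_1(y_n)+\hat b(y)\,x_n\,\mathfrak p_1(-x_n)}{n}.\tag{1.3}$$

Condition (T) holds if $M$ is bounded. It also holds for every regularly varying $F$, since $M$ is then regularly varying of index at most $\alpha-1$. It implies the extra hypothesis in Theorem 3(a), so under (T) we have an asymptotic equivalence throughout the quadrant. Upward tunnelling follows by reflection.

To my knowledge, the following are new:

* Theorems 1 and 2;
* Theorems 3 and 4 for $\alpha=2$;
* for $\alpha<2$, Theorem 4 with $M$ unbounded, and Theorem 3(a) without regular variation.

For $\alpha<2$, bounded $M$ is the case of [U1, U2]. For regularly varying $F$, (1.2) reduces to the kernels underlying [U3].

The error term in (1.2) cannot be deleted in general (Section 7). I do not claim that (T) is necessary. Walks with $\alpha=1$ that need centring are not treated.

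## 2. General tools

To prove a uniform statement, it suffices to consider sequences $x=x(n)$, $y=y(n)$ and to pass to subsequences. We therefore assume that $x_n$ and $y_n$ converge. We call $x$ *small* if $x_n\to0$, and *large* otherwise. Potter's bounds and Karamata's theorems are used without comment. Sections 2–4 need only $0\in A$, not $\max A=0$.

We use the standard local estimates, uniform in $x$:
$$c_np^n(x)=\mathfrak p_1(x_n)+o(1),\qquad p^k(x)\le C/c_k,\qquad|p^k(x)-p^k(0)|\le C|x|/c_k^2.\tag{2.1}$$

**Duality.** Reversing the order of the steps gives $Q_A^n(x,y)=Q^n_{-A}(-y,-x)$. A hat denotes a quantity formed with the set $-A$ and the starting point $-y$. Put $r_k(x)=P_x(\sigma>k)$. Ignoring the killing during the middle third of the path gives
$$Q^k(x,y)\le C\,r_{\lfloor k/3\rfloor}(x)\,\hat r_{\lfloor k/3\rfloor}(y)/c_k.\tag{2.2}$$

**Green function.** Write $g^0$ for $g$ when $A=\{0\}$. By [S, §§28–30],
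$$g^0(x,y)=1_{x=0}+a(x)+a(-y)-a(x-y)\qquad(y\ne0),$$
and $a(y+1)-a(y)\to0$ as $|y|\to\infty$. For $y\notin A$ we have $g(x,y)=g^0(x,y)-E_x[g^0(S_\sigma,y);S_\sigma\ne0]$. Hence, uniformly in $x$ as $|y|\to\infty$,
$$g(x,y)=g^0(x,y)-E_xa(S_\sigma)+o(1),\qquad u(x)=1_{x=0}+a(x)-E_xa(S_\sigma).\tag{2.3}$$

Since $a$ is unbounded, $u(z)>0$ for some $z\notin A$. The inequality $g(x,y)\ge g(x,z)g(z,y)/g(z,z)$ then shows that $u>0$ everywhere, and likewise $\hat u>0$. Thus $g(z,\cdot)$ and $g(\cdot,z)$ are bounded below, and the same inequality gives
$$\inf_{x,y}g(x,y)>0.\tag{2.4}$$

**Laplace transform.** For $\lambda>0$ put $s=e^{-\lambda/n}$ and
$$G_s=\sum_k s^kp^k(0),\qquad a_s(x)=\sum_k s^k[p^k(0)-p^k(-x)]\ge0 .$$
Decomposing the visits to $0$ at time $\sigma$ gives
$$G_s\,(1-E_xs^\sigma)=1_{x=0}+a_s(x)-E_x[s^\sigma a_s(S_\sigma)].\tag{2.5}$$

The next lemma follows the Fourier approach of Belkin [B].

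**Lemma 1.** Let $x$ be small, and let $N_n>0$ satisfy $c_nN_n\to\infty$ and $x_n/N_n\to\chi\in\mathbb R$. Suppose that for some $\rho$ continuous on $(0,\infty)$ and all $\lambda>0$,
$$\frac{1-E_xe^{-\lambda\sigma/n}}{N_n}\to\lambda\int_0^\infty e^{-\lambda t}\rho(t)\,dt .$$
If $m/n\to t>0$, then $r_m(x)/N_n\to\rho(t)$. Moreover, $N_n^{-1}P_x(\sigma>m,\ S_m/c_n\in\cdot)$ converges weakly to the finite measure with Fourier transform
$$i\theta\chi e^{-t\psi(\theta)}+\rho(t)-\psi(\theta)\int_0^t\rho(v)e^{-(t-v)\psi(\theta)}dv.\tag{2.6}$$

*Proof.* We have $1-E_xe^{-\lambda\sigma/n}=\lambda\int_0^\infty e^{-\lambda v}r_{\lfloor nv\rfloor}(x)\,dv$. By the continuity theorem for Laplace transforms, $N_n^{-1}r_{\lfloor nv\rfloor}(x)\,dv\to\rho(v)\,dv$ weakly on bounded intervals. Monotonicity of $r_k$ gives the first claim.

Next,
$$E_x[e^{i\theta S_m};\sigma>m]=e^{i\theta x}\phi^m-E_x[e^{i\theta S_\sigma}\phi^{m-\sigma};\sigma\le m].$$
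Since $S_\sigma$ is bounded, summation by parts turns the right side into
$$(e^{i\theta x}-1)\phi^m+r_m(x)-(1-\phi)\sum_{k<m}r_k(x)\phi^{m-1-k}+O(|\theta|).$$
Replace $\theta$ by $\theta/c_n$, divide by $N_n$, and apply Lévy's continuity theorem. ∎

## 3. Proof of Theorem 1

Here $p^n(0)$ is regularly varying of index $-1$. Hence $U_n$ is slowly varying, $n/c_n=o(U_n)$ and $G_s\sim U_n$. By recurrence, $U_n\to\infty$. We first show that
$$1-E_xe^{-\lambda\sigma/n}\sim N_n:=u(x)/U_n.\tag{3.1}$$
For fixed $x$ this follows from (2.3), (2.5) and Abel's theorem.

Suppose $|x|\to\infty$, and let $l=O(n)$ be least with $c_l\ge|x|$. By (2.1), both
$$\sum_{k>l}|p^k(0)-p^k(-x)|\qquad\text{and}\qquad\sum_{k\le l}(1-s^k)p^k(0)$$
are $O(l/c_l)=o(U_l)$. For each $\varepsilon>0$ we also have
$$\sum_{k\le l}p^k(-x)\le P_0\Big(\max_{k\le\varepsilon l}|S_k|\ge|x|\Big)U_l+C_\varepsilon\, l/c_l,$$
so this sum is $o(U_l)$ by the invariance principle. Therefore $a_s(x)\sim a(x)\sim U_l$. The other terms in (2.3) and (2.5) are bounded, and (3.1) follows.

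If $x$ is small, then $x_n/N_n\to0$, because $c_k/U_k$ is regularly varying of index $1$. Lemma 1 applies with $\chi=0$ and $\rho=1$, and (2.6) equals $e^{-t\psi}$. Thus, for $m/n\to t>0$,
$$r_m(x)\sim N_n,\qquad P_x\big((S_m-x)/c_n\in\cdot\mid\sigma>m\big)\Rightarrow P(Y_t\in\cdot).\tag{3.2}$$
If $x$ is large, then $N_n\to1$. By (3.1), $\sigma/n\to\infty$ in probability, so (3.2) holds in this case too.

We finish with a splitting argument of the kind used by Jain and Pruitt [JP] in the plane. Let $m=\lfloor n/3\rfloor$. By (2.1), (3.2) and the dual of (3.2),
$$\sum_{z,z'\notin A}Q^m(x,z)\,p^{n-2m}(z'-z)\,Q^m(z',y)\sim N_n\hat N_n\,\mathfrak p_1(y_n-x_n)/c_n.$$
The left side exceeds $Q^n(x,y)$ by the weight of paths that visit $A$ during $(m,n-m)$. Those with a visit during $(m,n/2]$ weigh at most
$$C\,[r_m(x)-r_{\lfloor n/2\rfloor}(x)]\,\hat r_m(y)/c_n=o(N_n\hat N_n/c_n).$$
The remaining ones obey the dual bound. Since $\mathfrak p_1>0$, the theorem follows. ∎

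## 4. A local estimate in the one-sided case

From now on we are in the one-sided case. Then
$$h(c_n)\sim n/c_n,\qquad tF(t)h(t)\to0,\qquad c_n^2/n\to\infty .$$
The second relation expresses the absence of negative jumps in the limit, and the third expresses infinite variance.

By (1.1), aperiodicity and the bound $|\phi'(\theta)|\le E[|X|(2\wedge|\theta X|)]$, for $0<|\theta|\le\pi$ and $\frac12\le s\le1$,
$$|1-\phi|\asymp\frac{|\theta|}{h(1/|\theta|)},\qquad|\phi'|\le\frac C{h(1/|\theta|)},\qquad|1-s\phi|\ge c\,(1-s+|1-\phi|).\tag{4.1}$$
Rescaling the Fourier integrals and using dominated convergence gives
$$G_s\sim\frac{h(c_n)}{2\pi}\int_{\mathbb R}\frac{d\theta}{\lambda+\psi}=\frac{\lambda^{1/\alpha-1}}{\alpha}h(c_n),\qquad g^0(x,x)\sim\frac{h(|x|)}\pi\int_{\mathbb R}\frac{1-\cos\theta}{\psi}\,d\theta=\frac{h(|x|)}{\Gamma(\alpha)}.\tag{4.2}$$
In the same way, $a_s(x)\le a_s(x)+a_s(-x)\le Ch(|x|)$. With (2.5), the inequality $g(x,y)\le g^0(y,y)$ and duality, this yields
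$$r_k(x)+\hat r_k(x)\le C\,\frac{h(|x|)}{h(c_k)},\qquad g(x,y)\le Ch(|x|\wedge|y|).\tag{4.3}$$

For the walk killed on the half-line, write
$$\tau=\min\{k\ge1:S_k\le0\},\qquad Q^k_+(x,w)=P_x(\tau>k,\ S_k=w),\qquad g_+=\sum_kQ_+^k .$$
Put $\Delta(w,x)=\sum_{w<i\le2x}F(i)h(i)$. This tends to $0$ when $w\asymp x\to\infty$.

**Lemma 2.** (a) If $x\asymp -y\to+\infty$, then $g(x,y)=o(h(x))$.

(b) There is a function $\varepsilon(w)\downarrow0$ such that, for $1\le w\le x$,
$$\Big|\frac{\Gamma(\alpha)\,g_+(x,w)}{h(w)}-1\Big|\le\varepsilon(w)+C\Delta(w,x).$$
The same bound holds with $g(x,w)$ or $g(-w,-x)$ in place of $g_+(x,w)$.

*Proof.* Under $P_x$, the variables $\tau/(xh(x))$ are tight. Also $xh(x)F(\delta x)\to0$ for each $\delta>0$. So the largest downward step up to time $\tau$ is $o(x)$ in probability, and
$$e(x):=E_xh(|S_\tau|\wedge x)=o(h(x)).$$
The Markov property at $\tau$ and (4.3) give (a).

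For (b), the upper bound follows from $g_+(x,w)\le g^0(w,w)$ and (4.2). For $w\le v\le2w$, the Markov property at $\tau$ gives
$$g^0(v,w)-g_+(v,w)\le Ce(v),\qquad g^0(w,w)-g^0(v,w)=g^0(w,w-v)1_{v>w}\le Ce(w).$$
Hence $g_+(v,w)\sim h(w)/\Gamma(\alpha)$ uniformly in such $v$.

From $x>2w$, the walk first enters $(-\infty,2w]$ at a point below $w$ with probability at most
$$o(1)+\sum_{i=1}^xg_+(x-2w,i)F(i+w)\le o(1)+C\Delta(w,x).$$
Here $o(1)$ accounts for downward steps larger than $x$. This proves the lower bound.

Finally, let $d=\max_{z\in A}|z|$. For $w>d$, both $g(x,w)$ and $g(-w,-x)$ lie between $g_+(x-d,w-d)$ and $g^0(w,w)$. ∎

Put $b(x)=g(x,-R)$ and $B(x)=c_nb(x)/n$. Put $N(x)=B(x)+|x_n|$ if $x$ is small, and $N(x)=1$ if $x$ is large. By (2.4), $c_nB(x)\to\infty$.

**Lemma 3.** If $x$ is small, then
$$1-E_xe^{-\lambda\sigma/n}=\alpha\lambda^{1-1/\alpha}B(x)+\lambda^{1/\alpha}x_n+o(N(x)).$$

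*Proof.* By (4.3), $\sigma/n\to0$ in probability. So (2.3) and (2.5) give $G_s(1-E_xs^\sigma)=b(x)-\Lambda+o(1)$, where
$$\Lambda=a(x)+a(R)-a(x+R)-a_s(x)=\frac1{2\pi}\int_{-\pi}^\pi(1-e^{ix\theta})\Big[\frac{1-e^{iR\theta}}{1-\phi}-\frac1{1-s\phi}\Big]d\theta .$$

Consider first the range $|\theta|>K/c_n$. There
$$\frac1{1-\phi}-\frac1{1-s\phi}=O(n^{-1}|1-\phi|^{-2}),$$
and this part contributes $O(|x|h(c_n/K)^2/n)$. The remaining integrand is $-e^{iR\theta}f(\theta)$, with $f=(1-e^{ix\theta})/(1-\phi)$. By (4.1), $|f|+|\theta f'|\le C|x|h(1/|\theta|)$. Integration by parts bounds its contribution by $C|x|h(c_n/K)/R$. For large $n$, both contributions are at most $CK^{1-\alpha}|x_n|h(c_n)$.

On the range $|\theta|\le K/c_n$, rescale by $c_n$ and put $\zeta=-i\theta$, so that $\psi=-\zeta^\alpha$. This part equals
$$x_nh(c_n)\Big(\frac1{2\pi i}\int_{-iK}^{iK}\zeta\Big[\frac1{\zeta^\alpha-\lambda}-\frac{1-e^{-2D\zeta}}{\zeta^\alpha}\Big]d\zeta+o(1)\Big).$$
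Close the contour in the right half-plane. On the arc the integrand is $O(|\zeta|^{1-2\alpha})+\zeta^{1-\alpha}e^{-2D\zeta}$, so by Jordan's lemma the arc contributes $o(1)$ as $K\to\infty$. The only pole is $\lambda^{1/\alpha}$, and the contour is clockwise. Hence
$$\Lambda=-x_nh(c_n)\big(\lambda^{2/\alpha-1}/\alpha+o(1)\big).$$
Divide by $G_s$, using (4.2) and (2.4). ∎

**Proposition 4.** The limit $\mathfrak k_t(\eta)=\lim_{\xi\downarrow0}\mathfrak q_t(\xi,\eta)/\xi$ exists and vanishes for $\eta\le0$. Both $\mathfrak k_t(\eta)$ and $\mathfrak f^{-\eta}(t)$, as functions of $\eta$, belong to $C_0(\mathbb R)\cap L^1$. Define
$$k_t^x(\eta)=\begin{cases}\mathfrak q_t(\xi,\eta)&\text{if }x_n\to\xi\ne0,\\ B(x)\,\mathfrak f^{-\eta}(t)+x_n\,\mathfrak k_t(\eta)&\text{if $x$ is small.}\end{cases}$$
For $m/n\to t>0$ the following hold.

(a) $c_nQ^m(x,y)=k^x_t(y_n)+o(N(x))$, uniformly in $y\in\mathbb Z$.

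(b) $E_x[\varphi(S_m/c_n);\sigma>m]=\int\varphi\,k_t^x+o(N(x))$ for every bounded, almost everywhere continuous $\varphi$.

(c) If $x$ is small and bounded above, then $N(x)\le(2+o(1))B(x)$.

*Proof. Weak convergence.* Write $N=N(x)$. We first show that $N^{-1}P_x(\sigma>m,S_m/c_n\in\cdot)$ has a weak limit $\nu_t$.

If $x_n\to\xi\ne0$, then (2.5) and rescaling give
$$E_xe^{-\lambda\sigma/n}\to\int\frac{e^{i\xi\theta}\,d\theta}{\lambda+\psi}\Big/\int\frac{d\theta}{\lambda+\psi}.$$
This is the Laplace transform of $\mathfrak f^\xi$ [Be, Ch. II]. The characteristic function identity in the proof of Lemma 1 then gives $\nu_t(d\eta)=\mathfrak q_t(\xi,\eta)\,d\eta$.

If $x$ is small, we may assume $(B(x),x_n)/N\to(\beta,\chi)$. Lemmas 1 and 3 apply with $\rho=\beta\rho_0+\chi\rho_1$, where
$$\rho_0(t)=\frac{\alpha t^{1/\alpha-1}}{\Gamma(1/\alpha)},\qquad\rho_1(t)=\frac{t^{-1/\alpha}}{\Gamma(1-1/\alpha)}.$$
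By (2.6), $\nu_t$ is linear in $(\beta,\chi)$ and does not otherwise depend on $x$ or $A$.

*Local convergence.* We use a smoothing argument in the spirit of [DW] and [U2]. By (2.2) and (4.3), $P_x(\sigma=k)\le C_tN/n$ for $m/2\le k\le m$. Take $l=\lfloor\varepsilon n\rfloor$ with $\varepsilon<t/3$. For large $n$,
$$0\le\sum_{z\notin A}Q^{m-l}(x,z)p^l(y-z)-Q^m(x,y)\le\frac{C_tN}n\sum_{i\le l}\frac1{c_i}\le C_t'\,\varepsilon^{1-1/\alpha}\frac N{c_n}.$$
By (2.1), the sum over $z$ multiplied by $c_n/N$ equals $(\nu_{t-\varepsilon}*\mathfrak p_\varepsilon)(y_n)+o(1)$, uniformly in $y$. So as $\varepsilon\downarrow0$ the functions $\nu_{t-\varepsilon}*\mathfrak p_\varepsilon$ converge uniformly to some $k_t\in C_0(\mathbb R)$, and $c_nQ^m(x,y)/N-k_t(y_n)\to0$ uniformly in $y$. Necessarily $k_t$ is the density of $\nu_t$.

*Identification.* We may take $A=\{0\}$. The pair $(\beta,\chi)=(1,0)$ is realised by $x=0$. In that case $c_nQ^m(0,y)/N=nP_{-y}(\sigma=m)$ by duality. The convergence is locally uniform in $t$, so the limit law of $\sigma/n$ found above gives $k_t(\eta)=\mathfrak f^{-\eta}(t)$.

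By Lemma 2(a), the pair $(0,1)$ is realised whenever $x_n\downarrow0$ slowly enough. A diagonal argument then shows that its density is the limit of $\mathfrak q_t(\xi,\cdot)/\xi$ along every sequence $\xi\downarrow0$. Linearity gives (a) and (b).

*Part (c).* If $\alpha<2$, nonnegativity of $\rho(t)$ as $t\downarrow0$ forces $\chi\ge0$. If $\alpha=2$, then
$$\mathfrak f^{-\eta}(1)=|\eta|\,\mathfrak p_1(\eta),\qquad\mathfrak k_1(\eta)=\eta_+\,\mathfrak p_1(\eta),\tag{4.4}$$
and $k_1\ge0$ forces $\beta+\chi\ge0$. In (c) we have $\chi\le0$ and $\beta+|\chi|=1$. So $\beta\ge\frac12$ in both cases. ∎

Now write $Q^m(x,y)=\sum_{z\notin A}Q^{\lfloor m/2\rfloor}(x,z)Q^{\lceil m/2\rceil}(z,y)$. Applying (b) to the first factor and the dual of (a) to the second gives
$$c_nQ^m(x,y)=\int k^x_{t/2}(\zeta)\,\hat k^y_{t/2}(-\zeta)\,d\zeta+o(N(x)\hat N(y)).$$
Take $A=\{0\}$, $y=0$ and $x$ small. This formula then identifies the locally uniform limit of $nP_x(\sigma=m)/N(x)$, and summation over $m$ shows that this limit is $-\rho'(t)$. Since $-\rho_0'(1)=\kappa$ and $-\rho_1'(1)=1/(\alpha\Gamma(1-1/\alpha))=\mathfrak p_1(0)$, we obtain
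$$\int_0^\infty\mathfrak f^\zeta(\tfrac12)\,\mathfrak f^{-\zeta}(\tfrac12)\,d\zeta=\frac\kappa2,\qquad\int_0^\infty\mathfrak f^\zeta(\tfrac12)\,\mathfrak k_{1/2}(\zeta)\,d\zeta=\mathfrak p_1(0).\tag{4.5}$$
Consequently, for any $A$ and small $x,y$,
$$c_nQ^n(x,y)=\kappa B\hat B+\mathfrak p_1(0)\,(x_n\hat B-y_nB)+o(N\hat N).\tag{4.6}$$
Here and below $B=B(x)$, $\hat B=\hat B(y)=c_ng(R,y)/n$, $N=N(x)$ and $\hat N=\hat N(y)$.

**Proof of Theorem 2.** The case of large $x$ and $y$ is Proposition 4(a). Put
$$B^\pm=c_ng(x,\pm R)/n,\qquad \hat B^\pm=c_ng(\pm R,y)/n,$$
so that $B=B^-$ and $\hat B=\hat B^+$.

Since $\alpha=2$, Lemmas 2 and 3 also apply to $-S$. Comparing the two versions of Lemma 3 gives $B^+=B^-+x_n+o(N)$ for small $x$. Dually, $\hat B^-=\hat B^+-y_n+o(\hat N)$ for small $y$. For large arguments, Lemma 2 gives $B^\pm=(x_n)_\pm+o(1)$ and $\hat B^\pm=(y_n)_\pm+o(1)$.

Here $\kappa=2\mathfrak p_1(0)$. So if at least one of $x,y$ is small, (4.4), (4.6) and Proposition 4(a) give
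$$c_nQ^n(x,y)=\mathfrak p_1(y_n-x_n)\,(B^+\hat B^++B^-\hat B^-)+o(N\hat N).$$
If $x,y\ge-D$, then $B^+\ge cN$ by the relations above. Also $\hat B^+\ge c\hat N$, using the dual of Proposition 4(c) when $y$ is small. The error is therefore negligible, and $c_n^2/n\sim L(c_n)$ gives the stated formula. The case $x,y\le D$ follows by reflection. ∎

**Remark.** In [U1, §2.3] it is suggested that, for $A=\{0\}$ and $x,y\ge0$, the probability $Q^n(x,y)$ is asymptotic to the half-line kernel plus $u(x)Q^n(0,0)a(-y)$. The suggestion is made for all recurrent walks with infinite variance and integrable descending ladder height. It fails at $\alpha=2$, even for small $y$.

Indeed, take a walk with bounded negative steps, so that $a$ is bounded on the positive half-line. If $y_n\downarrow0$ slowly, Theorem 2, Lemma 2 and (4.2) give $Q^n(0,y)\sim\frac12Q^n(0,0)\,a(-y)$.

## 5. Proof of Theorem 3

We use two consequences of Doney's local estimates [D, §§2–3], applied to $-S$.

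**(H1)** Let $V(x)$ be the renewal measure of $[0,x)$ for the absolute strict descending ladder heights. It is subadditive and regularly varying of index $1$. Uniformly for $1\le x=o(c_k)$,
$$P_x(\tau>k)\sim C_0V(x)/V(c_k),$$
and $P_x(c_k/2\le S_k\le c_k\mid\tau>k)$ tends to a positive constant. In particular, $P_x(\tau>k)\le CV(x)/V(c_k)$ for all $x\ge1$ and all $k$.

**(H2)** If $x_n\to\xi>0$ and $1\le w=o(c_n)$, then
$$nQ_+^k(x,w)\sim v_n(w)\,\mathfrak f^\xi(k/n),$$
uniformly for $k/n$ in compact subsets of $(0,\infty)$, with $v_n(w)$ independent of $k$.

Doney's form of (H2) is a product of a function of $w$, a regularly varying function of $k$ of index $-1$, and the meander density of $-Y$ at $x/c_k$. He also shows that this density is proportional to $\xi\mapsto\mathfrak f^\xi(1)$. Scaling gives the form above.

From the definition of $M$, for $t\ge1$,
$$M(t)\asymp\sum_{j\ge1}p(-j)(j\wedge t)h(j\wedge t)^2,\quad M(2t)\le CM(t),\quad tF(t)h(t)^2\le CM(t),\quad M(t)=o(h(t)).\tag{5.1}$$

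Let $x_n\to\xi>0$ and $y_n\to-\eta<0$. Below, $w$ ranges over the positive integers and $z$ over the negative integers outside $A$. Decomposing the path at $\tau$ gives
$$Q^n(x,y)=\sum_{w,z}p(z-w)I(w,z),\qquad I(w,z)=\sum_{k+l=n-1}Q_+^k(x,w)Q^l(z,y).$$
Equivalently,
$$nQ^n(x,y)=\sum_jp(-j)\,jh(j)^2\,\Psi_n(j),\qquad\Psi_n(j)=\frac n{jh(j)^2}\sum_{w-z=j}I(w,z).$$

**Step 1: bounds.** By (2.2) and (4.3), we have $Q_+^k(x,w)\le Ch(w)/k$ and $Q^l(z,y)\le Ch(|z|)/l$. Apply this to the longer of the two pieces, and bound the sum over the shorter piece by its Green function. This gives
$$nI(w,z)\le Ch(w)h(|z|),\qquad\Psi_n(j)\le C.\tag{5.2}$$

For large $n$, uniformly in $w$, we have $\sum_{k\le\varepsilon n}Q_+^k(x,w)\le\delta(\varepsilon)h(w)$, where $\delta(\varepsilon)\to0$ as $\varepsilon\to0$. There are two cases.

* If $w\le x/2$, the sum is at most $P_x(\min_{k\le\varepsilon n}S_k\le x/2)\,g^0(w,w)$.
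* If $w>x/2$, it is at most $C\sum_{k\le\varepsilon n}1/c_k\le C\varepsilon^{1-1/\alpha}h(c_n)$.

The dual bound holds for $Q^l(z,y)$. So the terms with $k\wedge l\le\varepsilon n$ contribute at most $C\delta(\varepsilon)h(w)h(|z|)$ to $nI(w,z)$.

**Step 2: jumps of order $c_n$.** Let $j/c_n\to v>0$ and $k/n\to t\in(0,1)$. By the invariance principle, $P_x(\tau>k,S_k/c_n\in d\omega)$ converges weakly to $\mathfrak q_t(\xi,\omega)\,d\omega$. By the dual of Proposition 4(a), $c_nQ^l(z,y)=\mathfrak q_{1-t}(\eta,-z/c_n)+o(1)$ uniformly in $z$. Since $jh(j)^2\sim v^{2\alpha-1}n^2/c_n$, Step 1 gives
$$\Psi_n(j)\to\Psi(\xi,\eta,v).\tag{5.3}$$
This holds along all such sequences. Hence $\Psi$ is continuous on $(0,\infty)^3$ and the convergence is locally uniform.

**Step 3: jumps $o(c_n)$.** Let $w$ and $z$ be small. By Proposition 4(a) and (c),
$$nQ^l(z,y)=b(z)\,\big(\mathfrak f^\eta(l/n)+o(1)\big)\qquad\text{for }l\asymp n .$$
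Comparing (H2) with Step 1 gives $v_n(w)\le Ch(w)$. By (2.2) and (4.3),
$$\sum_{k>n/\varepsilon}Q_+^k(x,w)\le Ch(w)\,h(c_n)/h(c_{\lfloor n/\varepsilon\rfloor}).$$
Summing (H2) over $k$, with Step 1 for small $k$, therefore gives $g_+(x,w)=v_n(w)+o(h(w))$. Using $\mathfrak f^\xi*\mathfrak f^\eta=\mathfrak f^{\xi+\eta}$, we conclude that
$$nI(w,z)=g_+(x,w)\,b(z)\,\mathfrak f^{\xi+\eta}(1)+o\big(h(w)h(|z|)\big).\tag{5.4}$$

Let $J\le j=o(c_n)$. Apply Lemma 2(b) to the pairs with $w-z=j$ and $w\wedge|z|\ge J$, and apply (5.2) to the at most $2J$ other pairs. Since
$$\sum_{0<w<j}h(w)h(j-w)\sim\frac{\Gamma(\alpha)^2}{\Gamma(2\alpha)}\,jh(j)^2,$$
we obtain
$$|\Psi_n(j)-\Psi(\xi,\eta,0)|\le C\big(J/j+\varepsilon_1(J)+\Delta(J,R)\big)+o(1),\tag{5.5}$$
for some function $\varepsilon_1(J)\downarrow0$.

If $j/c_n\to0$ slowly enough, we may take $J=\lceil j^2/c_n\rceil$, and the right side of (5.5) tends to zero. Together with (5.3), a diagonal argument shows that $\Psi$ is also jointly continuous at $v=0$.

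**Step 4: jumps larger than $Kc_n$.** Ignoring the killing, these contribute to $nQ^n(x,y)$ at most
$$n^2F(Kc_n)\sup_{i\ge(K-2D)c_n}p^{n-1}(i).$$
By (2.1) and (5.1), this is $o(M(c_n))$ as $n\to\infty$ and then $K\to\infty$.

The same holds for the terms with $j>Kc_n$ in (1.2). Indeed, $\mathfrak q_t(\xi,\omega)\le\mathfrak p_t(\omega-\xi)$ gives
$$\Psi(\xi,\eta,v)\le v^{1-2\alpha}\,\mathfrak p_1(v-\xi-\eta)=O(v^{-3\alpha}),\tag{5.6}$$
while $jh(j)^2\le C(j/c_n)^{2\alpha}c_nh(c_n)^2$ for $j\ge c_n$.

**Proof of (a).** The point is that the jumps for which (5.5) is ineffective always have negligible weight. Fix $\varepsilon>0$, and choose $J_0$ with $\varepsilon_1(J_0)\le\varepsilon$. Let $J=J(n)$ be the least integer $J\ge J_0$ with $\Delta(J,R)\le\varepsilon$. We claim that
$$M(J)=o(M(c_n)).$$
Along subsequences where $J$ is bounded, this holds because $M(\infty)=\infty$. Along subsequences where $J\to\infty$, minimality gives $M(2R)\ge h(J)\Delta(J-1,R)\ge\varepsilon h(J)$, whereas $M(J)=o(h(J))$. This proves the claim.

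By (5.1) and (5.2), the terms with $j\le J/\varepsilon$ contribute $o(M(c_n))$ to both sides of (1.2). For $J/\varepsilon<j\le Kc_n$, (5.3), (5.5) and the continuity of $\Psi$ give, uniformly in $j$,
$$|\Psi_n(j)-\Psi(x_n,|y_n|,j/c_n)|\le C\varepsilon+o(1).$$
The weights $p(-j)jh(j)^2$ of these terms sum to at most $C_KM(c_n)$. Let $n\to\infty$, then $\varepsilon\to0$, then $K\to\infty$. With Step 4, this proves (1.2).

The same bounds show that the sum in (1.2) is $O(M(c_n))$. Since $\Psi$ is positive and continuous, the sum is at least $c_KM_0(Kc_n)$, where $M_0(t)=\sum_{j\le t}p(-j)jh(j)^2$. For $t'\in\{t,Kt\}$ we have
$$M(t')=P(X<-Kt)\sum_{i\le t'}h(i)^2+O(M_0(Kt)).$$
If $M_0(Kt)=o(M(t))$ along a sequence, it follows that $M(Kt)/M(t)\to K^{2\alpha-1}$ along that sequence. This proves the last assertion of (a).

**Proof of (b).** Now $\sum_{w,z}p(z-w)h(w)h(|z|)<\infty$, and $b(z)\to u(z)$ for fixed $z$. By (5.2), (5.4) and dominated convergence,
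$$nQ^n(x,y)=\mathfrak f^{\xi+\eta}(1)\sum_{w,z}g_+(x,w)p(z-w)u(z)+o(1).$$
Letting $y'\to-\infty$ in $g(x,y')=\sum_{w,z} g_+(x,w)p(z-w)g(z,y')$ shows that the sum equals $u(x)$. This is bounded below by (2.4). ∎

## 6. Proof of Theorem 4

Assume (T). For $1\le x\le Dc_n$ put
$$M_n=M(c_n),\qquad \varpi=V(x)/V(c_n),\qquad Z=h(|S_\tau|\wedge c_n).$$
By subadditivity of $V$, we have $cx_n\le\varpi\le C$.

**Lemma 5.** For each $\delta\in(0,1)$ and large $n$:

1. $E_x[Z;\tau=k]\le C_\delta\,\varpi M_n/n$ for $\delta n<k\le n$.
2. $E_x[Z;\tau>n]\le C\varpi M_n$.
3. $E_x[Z;\tau\le n,\ X_\tau\le-\delta c_n]\le C_\delta\,\varpi M_n$.
4. $b(x)\le CE_xZ\le C'M_n$.

*Proof.* The argument for (2.2), combined with (H1) and (4.3), gives
$$Q_+^k(x,w)\le \frac{CV(x)h(w)}{kV(c_k)}.$$
A step $-j$ can enter $(-\infty,0]$ only from $w\le j$. Sum the last bound over $w\le j$ when $j\le c_k$, and use (H1) directly when $j>c_k$. This gives
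$$E_x[Z;\tau=k+1]\le\frac{CV(x)}{kV(c_k)}\,\Sigma_k,\qquad\Sigma_k=\sum_jp(-j)\,h(j\wedge c_n)\,(j\wedge c_k)\,h(j\wedge c_k).$$
For $k\le n$ we have $\Sigma_k\le CM_n$, which proves (1).

Iterating (T) gives $M(Kt)\le C_\varepsilon K^{1+\varepsilon}M(t)$ for all $K\ge1$ and large $t$. For $k\ge n$, group the terms of $\Sigma_k$ by the dyadic size of $(j\wedge c_k)/c_n$. By (5.1),
$$\Sigma_k\le C\sum_{i\ge0:\ 2^ic_n\le2c_k}\frac{h(c_n)}{h(2^ic_n)}M(2^ic_n)\le C(c_k/c_n)^{2-\alpha+2\varepsilon}M_n .$$
Hence
$$E_x[Z;\tau>n]\le C\varpi M_n\sum_{k\ge n}k^{-1}(c_k/c_n)^{1-\alpha+3\varepsilon}.$$
Taking $3\varepsilon<\alpha-1$ proves (2).

The expectation in (3) is at most
$$h(c_n)F(\delta c_n)\sum_{k<n}P_x(\tau>k)\le C\varpi\, nh(c_n)F(\delta c_n),$$
and (5.1) applies.

For (4), the Markov property and (4.3) give
$$b(x)=E_x[b(S_\tau);S_\tau\notin A],\qquad b(S_\tau)\le CZ.\tag{6.1}$$
Entrance steps of size at most $c_n$ contribute to $E_xZ$ at most
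$$\sum_{j\le c_n}p(-j)h(j)\sum_{w\le j}g_+(x,w)\le CM_n.$$
Larger steps are covered by (2) and (3). ∎

**Lemma 6.** If $x\ge1$ is small, then $\varpi M_n=o(b(x))$.

*Proof.* Fix an integer $\ell$. For $1\le i\le \ell$, put $n_i=\lfloor2^{-i}n\rfloor$ and $T_i=[c_{n_i}/2,c_{n_i}]$. Consider the events
$$\{\tau>n_i,\quad S_{n_i}\in T_i,\quad\sigma>2n_i,\quad-S_{2n_i}\in T_i\}.$$
They are disjoint, because the $i$th one forces $n_i<\tau\le2n_i$. By (H1) and Theorem 3, the $i$th event has probability at least
$$c\,\frac{V(x)}{V(c_{n_i})}\cdot\frac{c_{n_i}M(c_{n_i})}{n_i}.$$
On this event, $b(S_{2n_i})\ge c\,h(c_{n_i})$ by Lemma 2(b). So its contribution to $b(x)=g(x,-R)$ is at least
$$c\,\varpi\,\frac{V(c_n)}{V(c_{n_i})}\,M(c_{n_i})\ge c'\varpi M_n .$$
The last inequality uses $V(c_n)/V(c_{n_i})\to2^{i/\alpha}$ and (T).

These bounds hold for $n$ large depending on $\ell$, with constants independent of $i$ and $\ell$. Hence $\liminf b(x)/(\varpi M_n)\ge c'\ell$, and $\ell$ is arbitrary. ∎

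**Lemma 7.** Let $m\sim n/2$ and $\mu_x=P_x(\sigma>m,\ S_m\le0,\ S_m/c_n\in\cdot)$.

(a) For $1\le x\le Dc_n$, the total mass of $\mu_x$ is at most $CM_n/h(c_n)$.

(b) If $x\ge1$ is small, then $\mu_x/B(x)$ converges weakly to $\mathfrak f^{-\zeta}(\frac12)1_{\zeta<0}\,d\zeta$.

*Proof.* By (4.3), $r_l(z)\le Ch(|z|\wedge c_n)/h(c_l)$ for $l\le n$. So an event $\mathcal E$ determined at time $\tau$ contributes to $\mu_x$ a mass of at most
$$CE_x\big[Z/h(c_{m-\tau});\ \tau\le m,\ \mathcal E\big].$$

Fix $\delta<1/4$. We have $\sum_{l\le m}1/h(c_l)\le Cn/h(c_n)$. By Lemma 5(1), the event $\{\tau>\delta n\}$ therefore contributes at most $C_\delta\varpi M_n/h(c_n)$. On $\{\tau\le\delta n\}$ we have $h(c_{m-\tau})\asymp h(c_n)$. Lemma 5(4) now gives (a).

For (b), let $\mathcal G=\{\tau\le\delta n,\ X_\tau>-\delta c_n\}$. By the preceding bound and Lemma 5(3), the complement of $\mathcal G$ contributes at most $C_\delta\varpi M_n/h(c_n)$ to $\mu_x$. By Lemma 6, this is $o(B(x))$. By Lemmas 5 and 6, the complement also contributes $o(b(x))$ to the expectation in (6.1).

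On $\mathcal G$ we have $-\delta c_n<S_\tau\le0$. Let $\varphi$ be bounded and continuous. Since $\mathfrak k_t$ vanishes on the negative half-line, Proposition 4(b) and (c) give
$$E_z[\varphi(S_l/c_n);\sigma>l,\ S_l\le0]=B(z)\Big(\int_{-\infty}^0\varphi(\zeta)\,\mathfrak f^{-\zeta}(\tfrac12)\,d\zeta+o(1)\Big)$$
as $n\to\infty$ and then $\delta\to0$, uniformly in $-\delta c_n<z\le0$ and $m-\delta n\le l\le m$. Insert $z=S_\tau$ and $l=m-\tau$, integrate over $\mathcal G\cap\{S_\tau\notin A\}$, and use (6.1). ∎

**Completion of the proof.** Lemmas 5–7 have duals for $y<\min A$. To obtain them, translate $-A$ so that its maximum is $0$. This changes $R$ and the boundary of the half-line by a bounded amount. The change is harmless, since any $R\sim2Dc_n$ is allowed and the limit in Lemma 7(b) has no atom.

By duality we may assume that $x$ is small. With $m=\lfloor n/2\rfloor$, write
$$c_nQ^n(x,y)=c_n\sum_{z\notin A}Q^m(x,z)Q^{n-m}(z,y)=H_-+H_+,$$
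where $H_-$ is the part with $z<0$ and $H_+$ is the part with $z>0$.

*Suppose $y$ is small.* Lemma 7(b), the dual of Proposition 4(a), and (4.5) give
$$H_-=B\Big(\frac\kappa2\hat B+\mathfrak p_1(0)|y_n|\Big)+o(B\hat N).$$
Since $\hat N=\hat B+|y_n|$, this is an asymptotic equivalence. Dually,
$$H_+\sim\hat B\Big(\frac\kappa2B+\mathfrak p_1(0)x_n\Big).$$
Adding the two relations gives (1.3).

*Suppose $y_n\to-\eta<0$.* Lemma 7(b) and the dual of Proposition 4(a) give
$$H_-\sim B\int_0^\infty\mathfrak q_{1/2}(\eta,\zeta)\,\mathfrak f^\zeta(\tfrac12)\,d\zeta=B\,\mathfrak f^\eta(1)=B\,\eta\,\mathfrak p_1(-\eta).$$
By Proposition 4(a) and the dual of Lemma 7(a),
$$H_+\le C(B+x_n)M_n/h(c_n).$$
This is $o(B)$, because $M_n=o(h(c_n))$ and $x_nM_n\le C\varpi M_n=o(b(x))$.

Finally, $\hat b(y)\le CM_n$ by the dual of Lemma 5(4). The same two estimates then show that the terms of (1.3) containing $\hat b(y)$ are $o(b(x)/n)$. So (1.3) holds in this case too. ∎

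## 7. The error term in (1.2) is needed

Let $1<\alpha<2$ and $A=\{0\}$. Take $j_1$ large, $j_{i+1}=2^{j_i}$ and $\varepsilon_i=j_i^{-\alpha}/\log j_i$. Give mass $j^{-1-\alpha}$ to each sufficiently large positive integer $j$, and add mass $\varepsilon_i$ at both $j_i$ and $-j_i$. Put the remaining mass on a bounded set so that the walk is strongly aperiodic with mean zero. This walk is one-sided, with $L$ constant.

Write $j=j_i$. Choose $n$ with $c_n\sim j/(\log j)^2$, and take $x=-y=\lfloor c_n\rfloor$. The negative steps other than $-j$ contribute $O(\log j)$ both to $M(c_n)$ and to the sum in (1.2). Hence $M(c_n)\asymp\varepsilon_in^2/c_n$, and by (5.6) the sum in (1.2) is
$$O\big(M(c_n)(\log j)^{-2\alpha-2}\big).$$

Now count the paths from $x$ to $y$ that avoid $0$ and have

* exactly one step $+j$, taken from $[c_n,2c_n]$ at a time in $[n/5,2n/5]$;
* exactly one step $-j$, landing in $[-2c_n,-c_n]$ at a time in $[3n/5,4n/5]$.

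These two steps cut the path into three pieces. For given times and endpoints, each piece has probability at least $c/c_n$, by Proposition 4(a) for the outer pieces and (2.1) for the middle one. The additional restrictions do not affect this bound. Forbidding further steps $\pm j$ costs $O(n\varepsilon_i/c_n)=o(1/c_n)$. Forbidding the middle piece to visit $0$ also costs $o(1/c_n)$: split it at its midpoint and use $j/c_n\to\infty$.

Summing over the two times and the two positions gives
$$nQ^n(x,y)\ge c\,n^3\varepsilon_i^2/c_n\asymp M(c_n)(\log j)^{-2\alpha-1}.$$
So along this sequence, the ratio of $nQ^n(x,y)$ to the sum in (1.2) tends to infinity.
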